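\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\begin{center}
{\Large\bf Trapped surfaces at an orbifold plane:\\[2pt]
collider black holes beyond the flat-space limit}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the scenario of Dvali and Sibiryakov, a particle produced at a collider falls into a warped bulk and forms a black hole by colliding with its image in an orbifold plane. Their argument was taken from flat space and was limited to black holes smaller than the curvature radius $k^{-1}$. We remove this limit. Using the exact field of a falling packet of null dust, we prove that a trapped surface forms at every energy $E$, provided the packet is sufficiently narrow and short. No symmetry of the packet is needed. In $d$ dimensions the radius $R$ of the surface is given by $8\pi GE=\Omega_{d-3}R^{d-5}k^{-2}\e^{kR}\sinh^2 kR$. Short packets of arbitrary width are also trapped, above a finite energy. The surface lies outside the future of the collision, so it does not depend on how the plane responds. With cosmic censorship it gives a lower bound on the black hole entropy. We also estimate when the black hole keeps the flux string that ties it to our brane. To prevent discharge, its temperature should lie below the charged particle mass by a factor of order the logarithm of its entropy. The original benchmark does not meet this condition, and we give a modification that meets it at the same collision energy.
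\end{abstract}

\section{Introduction}

If the scale $M_*$ of quantum gravity is low \cite{ADD,RS}, particle collisions can produce black holes (BHs) \cite{GT,DL}. A BH is semiclassical only when its mass is far above $M_*$, which puts direct production beyond the reach of the LHC even for optimistic parameters \cite{MR}. A way around this is to send the energy to a part of the bulk where gravity is stronger \cite{DGKN}.

Dvali and Sibiryakov \cite{DS} turned this idea into a concrete mechanism. A particle leaves the Standard Model (SM) brane and is blue-shifted as it falls through a warped dimension. At an orbifold plane it collides with its mirror image and forms a BH. If the particle is charged, a string of gauge flux joins the BH to the SM brane, and the evaporation shows up as a slow decrease in the mass of a charged state.

The central step, formation of the BH, was inferred in \cite{DS} from results on two point particles in flat space. The analysis was restricted to horizons smaller than the curvature radius $k^{-1}$, that is, to
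\be
\label{ceiling}
M_{bh}\lesssim M_*(M_*/k)^{d-3}\;.
\ee
The actual problem differs from the flat one in several ways. The field of the particle is a curved wave. The orbifold plane has negative tension and defocuses the light rays that cross it. The plane also responds to the impact in a way that depends on its stabilization \cite{Giddings}. It is therefore not evident that anything is trapped once the energy reaches the bound (\ref{ceiling}).

The standard tool for such questions is Penrose's trapped surface, developed in \cite{EG} and extended to beams of finite width in \cite{KV}. It has been applied to two impulsive waves in anti-de Sitter (AdS) space \cite{GPY,AG} and in confining backgrounds \cite{KN,KT}. In those works the sources move parallel to the branes, and neither falls onto one. Packets of finite duration in flat space were treated by estimates in \cite{GR} and with axial symmetry in \cite{YZF,PE}. Recently Li \cite{Li} proved, without symmetry, that two short and narrow vacuum waves in four dimensions form an outer trapped surface with radius comparable to their gravitational radius. None of these results covers the collision of Ref.~\cite{DS}.

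In this paper we construct the trapped surface for that collision in the full warped geometry, at any energy and for smooth packets of finite duration. The construction follows Penrose's. It is possible because the wave front meets the orbifold plane along a homogeneous space, on which the boundary conditions are the same at every point. We take the packet to be null dust. Its field is then known exactly, and unlike the vacuum problem of \cite{Li} ours requires no information about the interaction region.

Section~\ref{sec:model} describes the model and the field of the packet. Section~\ref{sec:trap} contains the trapped surface and the entropy bound. Section~\ref{sec:string} deals with the flux string, and Sec.~\ref{sec:sum} with extensions and conclusions. The proofs are completed in three appendices.

\section{Model of the falling particle}
\label{sec:model}

We use the background of \cite{DS}, written with mostly plus signature,
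\be
\label{bg}
ds^2=A^2(y)\,\eta_{\mu\nu}dx^\mu dx^\nu+dy^2+\gamma_{ij}d\theta^id\theta^j\;,
\qquad A=\e^{-ky}\;.
\ee
The compact manifold $\cM$ with metric $\gamma_{ij}$ has dimension $n=d-5\geq0$ and injectivity radius $D_\cM\gg k^{-1}$. For $d=5$ we set $D_\cM=\infty$. We take the Ricci curvature of $\cM$ to be non-negative, as for a sphere or a torus. The bulk sources are a cosmological constant and a flux through $\cM$. The SM brane is at $y=0$, and the orbifold plane is at $y=y_c$, where $A=A_c\ll1$.

Newton's constant is given by $16\pi G=M_*^{2-d}$, and $\Omega_p$ is the area of the unit $p$-sphere. Energies and areas always refer to one side of the plane.

A particle with conserved energy $\cE$, emitted during a time $\Delta t$, reaches the plane with proper energy and duration
\be
\label{shift}
E=\cE/A_c\;,\qquad \delta=A_c\,\Delta t\;.
\ee
For small $A_c$ it is thus a very short ultrarelativistic pulse. We model it as a classical packet of null dust coming from the conformal boundary. This neglects the rest mass of the particle, the weight of the flux string and the details of the production event. The description of quantum particles by classical packets is discussed in \cite{GR}. The results of Sec.~\ref{sec:trap} are statements about this model.

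Set $k=1$, rescale $x^\mu=(t,{\bf x})$ so that the warp factor equals one on the plane, and let $\zeta=\e^{y-y_c}$. The plane is now at $\zeta=1$. Introduce
\[
r=\sqrt{{\bf x}^2+\zeta^2}\;,\qquad u=t-r\;,\qquad w=-1/r\;,\qquad
c\equiv\cosh\rho=r/\zeta\;.
\]
The metric (\ref{bg}) becomes the case $V=0$ of
\begin{align}
\label{wave}
ds^2&=-c^2\big[\,2\,du\,dw+(w^2-2V)\,du^2\,\big]+h_{AB}\,dX^AdX^B\;,\\
h_{AB}\,dX^AdX^B&=d\rho^2+\sinh^2\!\rho\;d\Omega_2^2+\gamma_{ij}d\theta^id\theta^j\;.\notag
\end{align}
The point $X$ ranges over $\Sigma=H^3\times\cM$. Outside Appendix~\ref{app:field}, $\nabla$ and $\Delta$ refer to $\Sigma$. We will often use $\Delta c=3c$ and $|\nabla c|^2=c^2-1$.

The dust moves along the null lines of constant $u$ and $X$. A particle falling vertically corresponds to the point $o=(\rho=0,\theta=0)$, and motion along the brane can be removed by a four-dimensional boost. The only component of the dust stress tensor is
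\be
\label{source}
T_{uu}=\delta^{-1}f(u/\delta,X)\;,
\ee
where $f\geq0$ is smooth and has compact support in $(0,1)\times\Sigma$. The energy per unit transverse volume and the total energy are
\[
\sigma(X)=\int_0^1f(\tau,X)\,d\tau\;,\qquad E=\int_\Sigma\sigma\;.
\]
In Appendix~\ref{app:field} we check that (\ref{wave}) solves the full Einstein equations if $V(u,X)$ obeys
\be
\label{field}
\cL V\equiv\nabla\cdot(c^2\nabla V)=-8\pi G\,T_{uu}\;.
\ee
Because
\be
\label{ident}
\cL(\phi/c)=c\,(\Delta-3)\phi\;,
\ee
the decaying solution is $cV=8\pi G\,(3-\Delta)^{-1}(T_{uu}/c)$. For $d=5$ these metrics belong to a known class of waves in AdS \cite{ORR,GST}, and their impulsive limit is familiar in holography \cite{HI,HM}.

The plane is undisturbed until the front $u=0$ arrives. Since $1/\zeta=-cw$, this happens on the contact surface
\be
\label{contact}
\cC=\{u=0,\ w=-1/c\}\;,
\ee
which is the hyperboloid $t^2-{\bf x}^2=1$ times $\cM$. The reflected wave and the response of the plane are confined to the causal future $J^+(\cC)$. Everywhere else (\ref{wave}) is the exact metric, and we will use it only there.

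\section{Trapped surface}
\label{sec:trap}

Let $D\subset\Sigma$ be a bounded domain with smooth boundary that contains the support of $\sigma$. Consider the following surface on the wave front,
\be
\label{S0}
\cS_0=\{u=0,\ \zeta=1/\Psi(X),\ X\in\bar D\}\;.
\ee
We require the function $\Psi$ to be smooth on $\bar D$ and to satisfy
\begin{subequations}
\label{crit}
\begin{align}
\label{crit1}
&c\,(3-\Delta)\Psi\leq8\pi G\sigma &&\text{in }D\;,\\
\label{crit2}
&\Psi>1 &&\text{in }D\;,\\
\label{crit3}
&\Psi=1\;,\quad|\nabla\Psi|>1 &&\text{on }\partial D\;.
\end{align}
\end{subequations}
The rim of $\cS_0$ lies on the plane, so $\cS_0$ and its image form a closed surface. Its ingoing light rays are the generators of the front. Its outgoing rays cross the wave. In Appendix~\ref{app:rays} we prove the following criterion.

\medskip
{\it If the conditions (\ref{crit}) hold, there is $\delta_0>0$ with the following property. For $\delta<\delta_0$, all outgoing rays from $\cS_0$ cross a smooth spacelike surface $\cS$ on which their expansion is strictly negative. The surface $\cS$ coincides with $\cS_0$ near the rim. Apart from the rim itself, it lies outside $J^+(\cC)$. No ray leaving the rim stays on the boundary of the future of $\cS_0$ and its image.}
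\medskip

Thus $\cS$ and its image form a closed outer trapped surface. The value of $\delta_0$ depends only on the profile $Gf$, on $D$ and on $\Psi$, in units of $k$. If these are held fixed, Eq.~(\ref{shift}) shows that $\delta<\delta_0$ for any given $\Delta t$ once $A_c$ is small enough. At fixed $\cE$ this is also the limit of large $M_*$, in which the BH is semiclassical.

It remains to solve (\ref{crit}). Restoring $k$, define $R_E$ by
\be
\label{main}
8\pi GE=\Omega_{d-3}\,R_E^{\,d-5}\left(\frac{\sinh kR_E}{k}\right)^{2}\e^{kR_E}\;.
\ee
The right-hand side increases from zero to infinity, so $R_E$ exists for every $E$. Let $B_R\subset\Sigma$ be the geodesic ball of radius $R$ around $o$. In Appendix~\ref{app:size} we prove three statements.

\begin{enumerate}
\item[(i)] {\it Narrow packets.} For every $E$ and every $R<\min(R_E,D_\cM)$ there is $a>0$ such that (\ref{crit}) has a solution on $B_R$ for all profiles of energy $E$ supported in $B_a$.

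\item[(ii)] {\it Five dimensions.} If $d=5$ and $\sigma$ is a non-increasing function of $\rho$, then (\ref{crit}) has a solution on every ball $B_R$ with $R<R_E$ that contains the support of $\sigma$. The packet may therefore be as wide as the trapped surface. The radius $R_E$ is optimal for surfaces on the front: for a point source, no domain extending beyond $B_{R_E}$ admits a solution.

\item[(iii)] {\it Arbitrary packets.} For any fixed shape $\sigma/E$ and any $D$ containing its support, (\ref{crit}) has a solution once $GE$ exceeds a finite threshold.
\end{enumerate}

Statement (i) removes the restriction (\ref{ceiling}). Statement (iii) shows that the energy need not arrive in a single particle. This is useful because bulk interactions may attenuate a single quantum on its way to the plane \cite{CFT}. A shower of radially moving fragments enters the criterion only through its energy density.

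For $kR_E\ll1$, Eq.~(\ref{main}) reduces to the flat-space relation $8\pi GE=\Omega_{d-3}R^{d-3}$ of \cite{EG}. For $d=5$ it reads
\be
\label{five}
2Gk^2E=\e^{kR_E}\sinh^2kR_E\;.
\ee
Two particles colliding in AdS$_5$ with no brane obey the same equation with $\e^{kR}$ replaced by $\cosh kR$ \cite{GPY}. The difference is the effect of the negative tension. It is of first order in $kR$, and it raises the energy needed for a given radius by the factor $1+\tanh kR$. This factor is always less than two, so the plane never prevents trapping.

We now pass from the trapped surface to the BH. As in all work of this kind, this step needs assumptions about the later evolution. We assume cosmic censorship, in the form used for the area theorem \cite{HE}. We also assume the null energy condition in the bulk, and on the branes for null vectors tangent to them. Censorship is a real assumption here, since a three-dimensional model with a negative tension plane is known to end in a crunch \cite{MT}.

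The negative tension does not otherwise affect the usual argument. For a null vector $\ell$, the plane contributes to the Ricci tensor of (\ref{bg}) the term
\[
R_{ab}\ell^a\ell^b=2k\,\delta(y-y_c)\,\big(|\ell_\cM|^2-3\ell_y^2\big)\;.
\]
This can be negative only for rays that cross the plane transversally. Such a ray meets its own image there. Two distinct generators of an achronal boundary cannot meet except at an endpoint. Hence the generators of a $Z_2$-symmetric achronal boundary, such as the event horizon, are never defocused by the plane.

Consider the boundary of the future of $\cS_0$ and its image. The ingoing generators leave it when they reach the plane, as in \cite{Li}. No generators start at the rim. The outgoing generators have negative expansion at $\cS$, so by the Raychaudhuri equation they can stay on the boundary only for a finite affine length. No generator reaches infinity, and therefore $\cS_0$ is inside the event horizon \cite{HE}.

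Each generator of the front with $X\in D$ starts outside the BH and passes through $\cS_0$, so it crosses the horizon. Every cross-section of the front has the metric $h_{AB}$. The horizon thus cuts the front in an area of at least ${\rm Vol}(D)$, and the area theorem gives
\be
\label{entropy}
S_{bh}\geq\frac{{\rm Vol}(D)}{4G}\;.
\ee
For narrow and short packets $D$ can be taken arbitrarily close to $B_{R_E}$, as long as $R_E<D_\cM$. In five dimensions this yields
\be
\label{entropy5}
S_{bh}\geq\frac{\pi\,(\sinh2kR_E-2kR_E)}{4Gk^3}\;.
\ee
At $kR_E\gg1$ the right-hand side approaches $\frac{\pi}{2}(Gk^3)^{-1/3}(E/k)^{2/3}$. The bound requires no knowledge of the stationary solution for a large BH on the plane.

\section{Black hole on the string}
\label{sec:string}

We turn to the detection of the BH. The results of this section are semiclassical estimates.

Following \cite{DS}, let the particle pull a flux string of tension $\mu^2$. For $A_c\ll1$ the string stores the energy $\mu^2/k$. A particle produced with energy $E_0$ then arrives with
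\be
\label{budget}
E=A_c^{-1}\big(E_0-\mu^2/k\big)\;.
\ee
The brane observer sees a charged state of mass $\mu^2/k+A_cM_{bh}$. The BH can lose the string by emitting a particle on which the flux ends. Let $m_c$ be the mass of the lightest such particle near the plane. We take $m_c>\mu^2/k$, so that the particle cannot lower its energy by moving up the string.

In \cite{DS} the BH is taken to hold the string until its temperature $T_H$ reaches $m_c$. However, a BH emits about $S_{bh}$ quanta while it loses an appreciable part of its mass, and a single charged quantum is enough to release the string. As in the discharge of ordinary BHs \cite{Gibbons,Page}, the tail of the spectrum has to be included.

A small BH on the plane is half of a Schwarzschild--Tangherlini solution, with
\begin{gather*}
M_{bh}=\tfrac12(d-2)\,\Omega_{d-2}M_*^{d-2}R_h^{d-3}\;,\\
S_{bh}=2\pi\,\Omega_{d-2}(M_*R_h)^{d-2}\;,\qquad T_H=\frac{d-3}{4\pi R_h}\;.
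\end{gather*}
For $x\equiv m_c/T_H\gg1$ we treat the charged quanta in geometrical optics. The emission rate at frequency $\omega$ is proportional to $L^{d-2}\e^{-\omega/T_H}$, where $L$ is the largest angular momentum that is captured,
\[
L^2=\min_{r>R_h}\,r^2\left[\frac{\omega^2}{1-(R_h/r)^{d-3}}-m_c^2\right].
\]
The mass only decreases $L$. The charged emission rate is therefore at most that of massless quanta with $\omega>m_c$,
\[
\Gamma_{ch}\lesssim g_{ch}\,K\,T_H^{d-1}\,\Gamma(d-1,x)\;.
\]
Here $g_{ch}$ counts the charged states, $K$ is proportional to the capture cross-section of light, and $\Gamma(d-1,x)$ is the incomplete gamma function. Write the total luminosity as $g_0KT_H^d(d-1)!$, which defines the effective number $g_0$ of light states. Using $dM_{bh}=T_HdS_{bh}$, the mean number of charged quanta emitted while $x$ decreases to $x_1$ is
\be
\label{Nch}
N_{ch}\lesssim\frac{g_{ch}}{g_0}\int dS_{bh}\,\frac{\Gamma(d-1,x)}{(d-1)!}
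\leq\frac{g_{ch}}{g_0}\,S_{bh}^{(0)}\,\frac{\Gamma(d-1,x_1)}{(d-1)!}\;,
\ee
where $S_{bh}^{(0)}$ is the initial entropy. The probability of any charged emission is at most $N_{ch}$. For $g_{ch}\sim g_0$ it is small when
\be
\label{hold}
x_1-(d-2)\ln x_1\gtrsim\ln S_{bh}^{(0)}\;.
\ee

For comparison we use the example of \cite{DS},
\be
\label{param}
\begin{split}
&d=7\;,\qquad M_*=1000\,{\rm TeV}\;,\qquad A_c=10^{-12}\;,\\
&k=0.2\,{\rm TeV}\;,\qquad\mu=1\,{\rm TeV}\;,\qquad E_0=8\,{\rm TeV}\;.
\end{split}
\ee
We do not confront these values with LHC data. Equations (\ref{budget}) and (\ref{main}) give $E=3\cdot10^{12}\,$TeV and $R_E\approx0.087\,{\rm TeV}^{-1}$. The bound (\ref{entropy}) and energy conservation then give
\begin{gather*}
1.8\,{\rm TeV}\lesssim A_cM_{bh}\leq3\,{\rm TeV}\;,\qquad
4.0\,{\rm TeV}\lesssim T_H\lesssim4.6\,{\rm TeV}\;,\\
3\cdot10^{11}\lesssim S_{bh}^{(0)}\lesssim6\cdot10^{11}\;.
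\end{gather*}
With the value $m_c=8\,$TeV of \cite{DS} one has $x\approx2$, and charged emission is essentially unsuppressed. It occurs long before the mass has changed appreciably. The proposed signal would then depend on recapture of the string, which we do not study.

One remedy is a colder and hence larger BH. If the particle mass is constant, the conditions $m_c\leq E_0$ and $E_0>\mu^2/k$ imply
\[
kR_h>\frac{(d-3)\,x}{4\pi}\,\frac{\mu^2}{E_0^2}\;.
\]
For $x=45$ and the values of $d$, $\mu$ and $E_0$ in (\ref{param}), this gives $kR_h>0.2$ even at the end of the observed evaporation. Warping then matters for the formation of the BH. Equation (\ref{main}) covers this case, although the flat-space temperature becomes only a rough guide.

A second remedy keeps the BH small. It uses a position-dependent mass, a possibility mentioned in \cite{DS}. Keep the parameters (\ref{param}) and take
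\[
m(y)=8\,{\rm TeV}\times A(y)^{-\epsilon}\;,\qquad\epsilon\approx0.14\;,
\]
so that $m_c=400\,$TeV. The particle still reaches the plane. In TeV units the condition for this is $3+5A\geq8A^{1-\epsilon}$, which holds for $\epsilon\leq3/8$ because $A^{1-\epsilon}\leq\epsilon+(1-\epsilon)A$. The larger mass also makes it harder for the string to break by tunneling, a process which was already much slower than the evaporation in \cite{DS}. Taking $x_1=45$ in (\ref{Nch}) we find
\be
N_{ch}\lesssim5\cdot10^{-3}\,g_{ch}/g_0\;,\qquad
A_cM_{bh}\big|_{x=45}\approx0.13\,{\rm TeV}\;.
\ee
With high probability the BH now radiates more than $90\%$ of its mass while attached. The mass of the charged state falls from at least $6.8\,$TeV to about $5.1\,$TeV.

\section{Extensions and summary}
\label{sec:sum}

The construction carries over to more warped dimensions. In a slice of AdS$_d$ the transverse space is $H^{d-2}$, and the number $3$ in (\ref{ident}) and (\ref{crit1}) is replaced by $d-2$. The argument leading to (\ref{five}) then gives
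\[
8\pi Gk^{d-3}E=\Omega_{d-3}\,\e^{kR_E}\sinh^{d-3}kR_E\;.
\]
The trapped surface is also unaffected by any dynamics localized on the plane that leaves the background (\ref{bg}) unchanged, since such dynamics acts only in $J^+(\cC)$. On the other hand, the method relies on a non-expanding wave front. It does not directly apply to a general warp factor.

We have proved that a short packet of null dust falling onto the orbifold plane produces a trapped surface. For narrow packets this holds at every energy, with the radius (\ref{main}), and for arbitrary profiles it holds above a finite threshold. Under the customary assumptions on the later evolution, the result is a BH with entropy bounded by (\ref{entropy}). The mechanism of \cite{DS} is therefore not limited by the curvature of the bulk. We have also estimated the condition (\ref{hold}) for the BH to stay on the string, and given parameters that satisfy it.

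Two questions remain open. One is the final state at $kR_E\gg1$, which should be related to the plasma balls of confining gauge theories \cite{AMW}. The other is the rate at which the bulk particle is produced, which requires a specific model of the SM brane.

\appendix

\section{Field of the packet}
\label{app:field}

In this appendix $\nabla_a$ and $\Box$ refer to the background, which is (\ref{wave}) with $V=0$. Let $\lambda_a=\partial_au$ and $q=\ln c$. The only Christoffel symbols with upper index $u$ are $\Gamma^u_{uu}=-w$ and $\Gamma^u_{uA}=\partial_Aq$. Hence
\[
\nabla_a\lambda_b=w\lambda_a\lambda_b-\lambda_a\partial_bq-\lambda_b\partial_aq\;.
\]
The null vector $\lambda$ is thus geodesic and divergence-free. Since it is a gradient, $\Box\lambda_a=R_{ab}\lambda^b=-4\lambda_a$.

The metric (\ref{wave}) differs from the background by $H_{ab}=F\lambda_a\lambda_b$, where $F=2c^2V$. For a Kerr--Schild deformation with geodesic $\lambda$, the change of the mixed Ricci tensor is exactly linear \cite{DG},
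\[
\delta R^a{}_b=-H^a{}_eR^e{}_b
+\tfrac12\nabla_e\big(\nabla^aH^e{}_b+\nabla_bH^{ae}-\nabla^eH^a{}_b\big)\;.
\]
The tensor $H_{ab}$ is traceless, transverse and tangent to AdS$_5$. Commuting derivatives gives $\nabla_e\nabla_aH^e{}_b=-5H_{ab}$, and so
\[
\delta R^a{}_b=-\tfrac12(\Box+2)H^a{}_b\;.
\]
For $F$ independent of $w$ one has
\begin{gather*}
\Box F=\Delta F+2\nabla q\cdot\nabla F\;,\qquad
\nabla^eF\,\nabla_e\lambda_a=-(\nabla q\cdot\nabla F)\lambda_a\;,\\
\nabla^e\lambda_a\nabla_e\lambda_b=|\nabla q|^2\lambda_a\lambda_b\;.
\end{gather*}
Therefore
\[
(\Box+2)H_{ab}=\big[\Delta F-2\nabla q\cdot\nabla F+2|\nabla q|^2F-6F\big]\lambda_a\lambda_b
=2(\cL V)\lambda_a\lambda_b\;,
\]
where the last step uses $\Delta q+|\nabla q|^2=3$. The deformation leaves the volume form, the Ricci scalar and $\gamma_{ij}$ unchanged. The flux through $\cM$ then still solves its field equation and has the same mixed stress tensor. The Einstein equations reduce to (\ref{field}).

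The current of the dust associated with the background Killing vector $\partial_t$ is $c^{-2}T_{uu}\,\partial_w$. Its flux through a surface of constant $w$ is $\int du\int_\Sigma T_{uu}=E$, as stated in Sec.~\ref{sec:model}.

\section{Light rays crossing a packet of finite duration}
\label{app:rays}

Here we prove the criterion of Sec.~\ref{sec:trap}. We may assume that (\ref{crit1}) is strict on $\bar D$. To arrange this, subtract from $\Psi$ a small positive multiple of the solution of $c(3-\Delta)\phi=1$ with $\phi|_{\partial D}=0$. Conditions (\ref{crit2}) and (\ref{crit3}) are stable under $C^1$-small changes that vanish on $\partial D$.

We first compute the expansion. The inverse of the metric (\ref{wave}) has $g^{uu}=0$, $g^{uw}=-c^{-2}$ and $g^{ww}=c^{-2}(w^2-2V)$. The normal to a hypersurface $w=W(u,X)$ therefore has squared norm
\be
\label{norm}
\frac{2}{c^2}\Big[\partial_uW+\tfrac12c^2|\nabla W|^2+\tfrac12W^2-V\Big]\;.
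\ee
The outgoing rays from $\cS_0$ generate the hypersurface for which (\ref{norm}) vanishes and $W(0,X)=-\Psi/c$. They move with $dX/du=c^2\nabla W$. The sections of constant $u$ have the fixed metric $h_{AB}$, so the expansion is the divergence of this velocity,
\be
\label{expansion}
\Theta=\cL W\;.
\ee

Put $\tau=u/\delta$ and $V=v(\tau,X)/\delta$. The function $v$ is smooth, does not depend on $\delta$, and obeys $\cL v=-8\pi Gf$. The equation for $W$ becomes
\[
\partial_\tau W=v-\frac{\delta}{2}\big(c^2|\nabla W|^2+W^2\big)\;.
\]
Extend $\Psi$ smoothly to a neighborhood of $\bar D$. The characteristic equations depend smoothly on $\delta$, including at $\delta=0$, where they give $X={\rm const}$. For small $\delta$ the map $X(0)\mapsto X(\tau)$ is thus a diffeomorphism close to the identity for all $\tau\in[0,1]$. Consequently $W$ is smooth on $[0,1]\times\bar D$, and
\be
\label{Wsol}
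W=-\frac{\Psi}{c}+I(\tau,X)+O(\delta)\;,\qquad I=\int_0^\tau v\,d\tau'\;.
\ee
The error bound is uniform and holds also for two derivatives in $X$.

Choose a smooth function $\chi(X)$ with values in $[0,1]$, equal to one on the support of $\sigma$ and compactly supported in $D$. Define $\cS$ as the section $\tau=\chi(X)$ of the null hypersurface. For small $\delta$ the quantity $\tau-\chi$ increases along the rays. Hence $\cS$ is spacelike and each ray crosses it once. By construction $\int_0^{\chi}f\,d\tau=\sigma$ at every $X$. Equations (\ref{ident}), (\ref{expansion}) and (\ref{Wsol}) give
\[
\Theta\big|_{\cS}=c\,(3-\Delta)\Psi-8\pi G\sigma+O(\delta)\;,
\]
which is negative on $\bar D$ for small $\delta$.

Next we show that $\cS$ lies where the metric (\ref{wave}) is valid. For $0\leq u\leq\delta$ consider the hypersurface $w=Z(u,X)$, with
\[
Z=-\frac1c+I-Cu\;.
\]
It meets the front on $\cC$. The function $cI$ and its gradient are bounded on $\Sigma$, because $cI$ is $(3-\Delta)^{-1}$ applied to a smooth source of compact support. Since $|\nabla c|<c$, it follows that $I$ and $c|\nabla Z|$ are bounded independently of $\delta$ and $C$. Fix the constant $C$ so that
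\[
2C>\sup c^2|\nabla Z|^2+\big(2+\sup|I|\big)^2\;,
\]
and take $\delta<1/C$. As $\partial_uZ=V-C$, the expression (\ref{norm}) is negative for $W=Z$, and the hypersurface is spacelike. Future-directed causal curves can cross it only towards $w>Z$, and $u$ never decreases along them. The part of $J^+(\cC)$ with $u\leq\delta$ is therefore contained in $w\geq Z$.

On $\cS$ we have
\[
W-Z=-\frac{\Psi-1}{c}+O(\delta)\;.
\]
The error vanishes where $\chi=0$. On the support of $\chi$, the function $\Psi-1$ has a positive minimum by (\ref{crit2}). For small $\delta$ we conclude that $W<Z$ on all of $\cS$ except the rim. These points are outside $J^+(\cC)$, and so are the rays that lead to them from $\cS_0$.

Finally, consider a point of the rim. Let $T$ be the future unit vector tangent to the plane and normal to $\cC$. Let $N$ be the unit normal to the plane that points to $\zeta<1$, and let $\nu$ be the outward unit normal to the rim within $\cC$. The front moves along $T-N$, and the proper distance of $\cS_0$ from the plane is $\ln\Psi$. The vectors tangent to $\cS_0$ and to its image, pointing away from the rim, are thus
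\[
e_\pm=-\nu-|\nabla\Psi|\,(T\mp N)\;.
\]
By (\ref{crit3}) their sum $-2(\nu+|\nabla\Psi|T)$ is timelike and past-directed. Every future null vector $\ell$ then has $\ell\cdot e>0$ for $e=e_+$ or $e=e_-$. For this $e$ and small $\varepsilon>0$, the vector $\ell-\varepsilon e$ is timelike. The ray along $\ell$ therefore enters the chronological future of nearby points of the surface at once. This completes the proof.

\section{Size of the trapped region}
\label{app:size}

We again set $k=1$. Let $\cG(X,Y)>0$ be the Dirichlet Green function of $3-\Delta$ in $D$. Let $\Psi_h$ solve $(3-\Delta)\Psi_h=0$ with boundary value one. The function
\be
\label{green}
\Psi(X)=\Psi_h(X)+8\pi G\int_D\cG(X,Y)\,\frac{\sigma(Y)}{c(Y)}\,dY
\ee
satisfies (\ref{crit1}) with equality and equals one on $\partial D$. We have to check that $\Psi>1$ inside and $|\nabla\Psi|>1$ on the boundary.

We begin with statement (i), for which $D=B_R$. The distance from $o$ is $s=\sqrt{\rho^2+\vartheta^2}$, where $\vartheta$ is the distance in $\cM$. Non-negative Ricci curvature gives $\Delta(\vartheta^2/2)\leq n$, while $\Delta(\rho^2/2)=1+2\rho\coth\rho$. Since $\rho\coth\rho$ is increasing,
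\be
\label{compare}
\Delta s\leq\frac{n+2\rho\coth\rho}{s}\leq\frac{J'(s)}{J(s)}\;,\qquad J=s^n\sinh^2s\;.
\ee
Define $\psi(s)$ on $(0,R]$ by
\be
\label{ode}
(J\psi')'=3J\psi\;,\qquad\psi(R)=1\;,\qquad\psi'(R)=-1\;.
\ee
Integrating inwards shows that $\psi'<0$ and $\psi>1$ for $s<R$. The combination $Q=J(\psi\sinh s-\psi'\cosh s)$ is positive and obeys
\[
Q'=n\,s^{n-1}\psi\,\sinh^3s\geq0\;,\qquad Q(R)=R^n\e^R\sinh^2R\;.
\]
In particular $J|\psi'|$ is bounded, so $J\psi\sinh s\to0$ as $s\to0$. The flux of $-\nabla\psi$ through a small sphere around $o$ then tends to
\be
\label{kappa}
\kappa=\Omega_{d-3}\,Q(0^+)\leq\Omega_{d-3}\,Q(R)<8\pi GE\;.
\ee
The last inequality is the assumption $R<R_E$. For $s>0$, Eq.~(\ref{compare}) gives
\[
(3-\Delta)\psi=\psi'\,(J'/J-\Delta s)\leq0\;.
\]
Hence $(3-\Delta)\psi\leq\kappa\,\delta_o$ as a distribution, where $\delta_o$ is the unit point source at $o$.

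Let $\Psi_{pt}$ be the function (\ref{green}) for $\sigma=E\delta_o$. By the maximum principle,
\[
\Psi_{pt}\geq\psi+(8\pi GE-\kappa)\,\cG(\cdot,o)\;,
\]
with equality on $\partial B_R$. So $\Psi_{pt}>1$ inside. By the Hopf lemma $\cG(\cdot,o)$ has a strictly positive inward derivative on the boundary, so $|\nabla\Psi_{pt}|>1$ there.

Now let $\sigma$ be supported in $B_a$. The Green function diverges on the diagonal. We can therefore fix a small $b$ such that $\Psi>1$ on $B_b$ for all profiles of energy $E$ with $a<b$. Outside $B_b$ the function $\Psi$ tends to $\Psi_{pt}$ in $C^1$ as $a\to0$, uniformly in the profile, and the two agree on the boundary. Conditions (\ref{crit2}) and (\ref{crit3}) then hold for small $a$, which proves (i).

In statement (ii) the function $\Psi$ depends only on $\rho$. Integrating $\cL(-\Psi/c)=8\pi G\sigma$ over $B_R$ gives
\[
\sinh^2R\,\big[\sinh R-\Psi'(R)\cosh R\big]=2GE\;.
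\]
Thus $\Psi'(R)<-1$ precisely when $R<R_E$. Differentiating the equation for $\Psi$ gives
\[
\Big(3+\frac{2}{\sinh^2\rho}-\Delta\Big)\Psi'=8\pi G\,(\sigma/c)'\leq0\;.
\]
Since $\Psi'(0)=0$ and $\Psi'(R)<0$, the maximum principle yields $\Psi'\leq0$. Hence $\Psi>1$ inside the ball.

To see that $R_E$ is optimal, suppose that (\ref{crit}) holds for the source $E\delta_o$ on a domain $D$ whose farthest point from $o$ is at a distance $R>R_E$. For $d=5$ the function (\ref{ode}) obeys $(3-\Delta)\psi=\kappa\delta_o$ exactly, with $\kappa=4\pi\e^R\sinh^2R>8\pi GE$. The difference $\psi-\Psi$ is then a nontrivial supersolution. It is non-negative on $\partial D$ and vanishes at the farthest point. The Hopf lemma gives $|\nabla\Psi|<|\psi'(R)|=1$ at that point, which contradicts (\ref{crit3}).

For statement (iii), write (\ref{green}) as $\Psi=\Psi_h+GE\,\phi$, where $\phi$ depends only on $D$ and on the shape $\sigma/E$. The function $\phi$ is positive in $D$ and has a strictly positive inward derivative on $\partial D$. It is therefore bounded below by a positive multiple of the distance to $\partial D$. The function $|\Psi_h-1|$ is bounded above by a multiple of the same distance. Both (\ref{crit2}) and (\ref{crit3}) follow when $GE$ is large enough.

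\begin{thebibliography}{99}

\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, hep-ph/9803315.
\bibitem{RS} L.~Randall and R.~Sundrum, hep-ph/9905221.
\bibitem{GT} S.~B.~Giddings and S.~Thomas, hep-ph/0106219.
\bibitem{DL} S.~Dimopoulos and G.~Landsberg, hep-ph/0106295.
\bibitem{MR} P.~Meade and L.~Randall, arXiv:0708.3017.
\bibitem{DGKN} G.~Dvali, G.~Gabadadze, M.~Kolanovi\'c and F.~Nitti, hep-th/0106058.
\bibitem{DS} G.~Dvali and S.~Sibiryakov, ``Creating semiclassical black holes in collider experiments and keeping them on a string,'' arXiv:0801.3808.
\bibitem{Giddings} S.~B.~Giddings, hep-th/0203004.
\bibitem{EG} D.~M.~Eardley and S.~B.~Giddings, gr-qc/0201034; R.~Penrose, unpublished (1974).
\bibitem{KV} E.~Kohlprath and G.~Veneziano, gr-qc/0203093.
\bibitem{GPY} S.~S.~Gubser, S.~S.~Pufu and A.~Yarom, arXiv:0805.1551.
\bibitem{AG} L.~\'Alvarez-Gaum\'e, C.~G\'omez, A.~Sabio Vera, A.~Tavanfar and M.~A.~V\'azquez-Mozo, arXiv:0811.3969.
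\bibitem{KN} K.~Kang and H.~Nastase, hep-th/0410173.
\bibitem{KT} E.~Kiritsis and A.~Taliotis, arXiv:1111.1931.
\bibitem{GR} S.~B.~Giddings and V.~S.~Rychkov, hep-th/0409131.
\bibitem{YZF} H.~Yoshino, A.~Zelnikov and V.~P.~Frolov, gr-qc/0703127.
\bibitem{PE} F.~Pretorius and W.~E.~East, arXiv:1807.11562.
\bibitem{Li} J.~Li, ``Outer trapped surface formation from gravitational waves collision,'' arXiv:2610.26320.
\bibitem{ORR} I.~Ozsv\'ath, I.~Robinson and K.~R\'ozga, J.\ Math.\ Phys.\ {\bf 26} (1985) 1755.
\bibitem{GST} M.~G\"urses, T.~\c{C}.~\c{S}i\c{s}man and B.~Tekin, arXiv:1204.2215.
\bibitem{HI} G.~T.~Horowitz and N.~Itzhaki, hep-th/9901012.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, arXiv:0803.1467.
\bibitem{CFT} A.~Costantino, S.~Fichet and P.~Tanedo, arXiv:2002.12335.
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Sec.~9.2.
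\bibitem{MT} D.~Marolf and M.~Trodden, hep-th/0102135.
\bibitem{Gibbons} G.~W.~Gibbons, Commun.\ Math.\ Phys.\ {\bf 44} (1975) 245.
\bibitem{Page} D.~N.~Page, Phys.\ Rev.\ D {\bf 16} (1977) 2402.
\bibitem{AMW} O.~Aharony, S.~Minwalla and T.~Wiseman, hep-th/0507219.
\bibitem{DG} T.~Dereli and M.~G\"urses, Phys.\ Lett.\ B {\bf 171} (1986) 209; G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, hep-th/0404008.

\end{thebibliography}

\end{document}
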